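# Log-concave maximum likelihood in O(nd log n/ε) iterations, and #P-hardness at high precision

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute a log-concave density whose average log-likelihood on $n$ given points in $\mathbb R^d$ is within $\varepsilon$ of the maximum, using $O(nd\log n/\varepsilon)$ samples from tent densities. The best previous bound was $\tilde O(n^3d^2/\varepsilon^2)$ such samples. The main tool is a growth inequality for the likelihood that holds with an absolute constant for every data set. We also prove that the problem is #P-hard when $\varepsilon$ is given in binary, even if the density need not be normalized. Unless $\mathsf P^{\#\mathsf P}=\mathsf{BPP}$, this gives a negative answer to the question of Axelrod, Diakonikolas, Sidiropoulos, Stewart and Valiant whether time $\mathrm{poly}(n,d,\log(1/\varepsilon))$ is possible.

## 1. Introduction

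Let $X_1,\dots,X_n\in\mathbb Q^d$ have coordinates of bit length at most $B$, and suppose that their convex hull $P$ has nonempty interior. Write
$$\ell(f)=\frac1n\sum_i\log f(X_i),$$
and let $\ell^*$ be the maximum of $\ell$ over log-concave densities. A log-concave density $f$ is *$\varepsilon$-optimal* if $\ell(f)\ge\ell^*-\varepsilon$.

Let $\Delta_n$ be the probability simplex, and let $X$ be the matrix with columns $X_i$. For $u\in\mathbb R^n$ with mean $\bar u$, define
$$g_u(x)=\min\{\langle\alpha,u\rangle:\alpha\in\Delta_n,\ X\alpha=x\}\qquad(x\in P),\tag{1}$$
$$Z(u)=\int_Pe^{-g_u},\qquad p_u=\frac{e^{-g_u}\mathbf 1_P}{Z(u)},\qquad F(u)=\bar u+\log Z(u).$$
The density $p_u$ is the *tent density* with pole heights $-u$. A *tent sample at $u$* is a pair $(x,\alpha)$, where $x\sim p_u$ and $\alpha$ is any minimizer in (1). This $\alpha$ is the polyhedral statistic of Axelrod and Valiant [1].

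### Previous results

Cule, Samworth and Stewart [2] showed that the maximum likelihood estimator is a tent density. Their algorithm takes time exponential in $d$.

Axelrod and Valiant [1] obtained time $\mathrm{poly}(n,d,1/\varepsilon,r)$, where $r$ bounds the norm of the optimal heights. Diakonikolas, Sidiropoulos and Stewart [3] and the merged paper [4] obtained $\mathrm{poly}(n,d,1/\varepsilon)$. All three use stochastic subgradient descent with one tent sample per iteration. Algorithm 1 of [4] takes $\tilde O(n^4d^2/\varepsilon^2)$ iterations. The sharper diameter bound in [3] gives $\tilde O(n^3d^2/\varepsilon^2)$, the best bound I know of.

Chen, Mazumder and Samworth [5] obtain error $\tilde O(1/T)$ after $T$ iterations. Their iterations use growing numbers of quadrature points, and their constants are exponential in $d$.

Both [3, §5] and [4, §5] ask whether time $\mathrm{poly}(n,d,\log(1/\varepsilon))$ is possible.

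### New results

**Theorem 1 (algorithm).** Given the data and $\varepsilon,\tau\in(0,1/2)$, a randomized algorithm outputs $u\in\mathbb Q^n$ such that $p_u$ is $\varepsilon$-optimal with probability at least $1-\tau$. It uses
$$T=O\!\left(\frac{nd\log n+\log(1/\tau)}{\varepsilon}\right)$$
tent samples. Its total running time, including sampling, is
$$\frac{n^2}{\varepsilon}\cdot\mathrm{poly}\Big(d,B,\log\frac n{\varepsilon\tau}\Big).$$

As in [1, 4], the output is the vector of heights. The normalizing constant is neither needed nor computed. For constant $\tau$, the numbers of tent samples compare as follows.

| | Error $\varepsilon$ in average log-likelihood | Error $\varepsilon$ in total log-likelihood |
|---|---|---|
| Best previous [3, 4] | $\tilde O(n^3d^2/\varepsilon^2)$ | $\tilde O(n^5d^2/\varepsilon^2)$ |
| Theorem 1 | $O(nd\log n/\varepsilon)$ | $O(n^2d\log n/\varepsilon)$ |

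The $1/\varepsilon$ rate comes from the following inequality. Put $L=2d+2$.

**Theorem 2 (growth).** Let $u^*$ be a minimizer of $F$ with mean $L$. For every $u\in\mathbb R^n$ with mean $L$,
$$F(u)-F(u^*)\ \ge\ \frac1{18n}\sum_{i=1}^n\frac{(u_i-u_i^*)^2}{\max\{u_i^*,\,|u_i-u^*_i|\}}.$$

For hardness we require very little of the output. A *solver* takes the data and $\varepsilon$ and returns binary numbers $y_1,\dots,y_n$. With probability at least $2/3$, there must be an $\varepsilon$-optimal $f$ and a constant $c_0$ with $|y_i-\log f(X_i)-c_0|\le\varepsilon$ for all $i$. Any algorithm that outputs the heights of an $\varepsilon$-optimal tent density yields a solver through the linear program (1).

**Theorem 3 (hardness).** Given a CNF formula $\varphi$ and $\xi\in(0,1/2)$, the fraction of satisfying assignments can be estimated within $\pm\xi$, with probability at least $2/3$, in time $\mathrm{poly}(|\varphi|,\log(1/\xi))$ using a solver as an oracle. Every call has distinct data points and accuracy $\varepsilon=\xi^2/\mathrm{poly}(|\varphi|)$. Consequently:

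1. A solver with bit complexity $\mathrm{poly}(n,d,B,\log(1/\varepsilon))$ implies $\mathsf P^{\#\mathsf P}=\mathsf{BPP}$.
2. A solver with bit complexity $\mathrm{poly}(n,d,B)\,\varepsilon^{-c}$ estimates the satisfying fraction of every CNF formula in time $\mathrm{poly}(|\varphi|,\log(1/\xi))\,\xi^{-2c}$.

By part 2, lowering the exponent of $1/\varepsilon$ in Theorem 1 would beat the Monte Carlo exponent $2$ for general CNF formulas. This is a barrier to improvement, not an unconditional lower bound.

### Ideas taken from elsewhere

The objective $F$ and the use of tent samples come from [1, 3]. The description of optimality by mixtures of triangulations follows [1, 6]. Multiplicative updates [7] and restarts under quadratic growth [8] are standard. The reduction draws on hardness proofs for volumes [9], mixed volumes [10] and centroids [11], and on the convex-order description of the estimator in [12].

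## 2. Basic properties

Put $k=d+1$. A *dissection* $\mathcal T$ is a family of $k$-element sets $\sigma\subseteq[n]$ whose simplices $P_\sigma=\mathrm{conv}\{X_i:i\in\sigma\}$ are full-dimensional, cover $P$, and have disjoint interiors. Let $\Delta_\sigma$ be the face of $\Delta_n$ supported on $\sigma$, with uniform probability measure $d\alpha$. Define
$$Z_{\mathcal T}(u)=\sum_{\sigma\in\mathcal T}\mathrm{vol}(P_\sigma)\int_{\Delta_\sigma}e^{-\langle\alpha,u\rangle}d\alpha .$$

**Lemma 4.**

(a) $Z=\max_{\mathcal T}Z_{\mathcal T}$. The function $F$ is convex and is unchanged by adding a constant to all coordinates.

(b) For $0<\theta\le1$, we have $Z(\theta u)\le\theta^{-d}e^{(1-\theta)\min_iu_i}Z(u)$.

(c) $\ell(p_u)\ge-F(u)$, and $F$ attains its minimum, which equals $-\ell^*$.

(d) Every minimizer satisfies $\bar u-\min_iu_i\le d$.

*Proof.* (a) Barycentric coordinates are feasible in (1), so $Z_{\mathcal T}\le Z$. The graph of $g_u$ is a union of $d$-dimensional polytopes with vertices among the points $(X_i,u_i)$. Triangulating each of them with its own vertices gives a dissection attaining equality. Each $\log Z_{\mathcal T}$ is convex by Hölder's inequality. The invariance is immediate.

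(b) Let $u_j=\min_iu_i$. Convexity of $g_u$ gives
$$g_u((1-\theta)X_j+\theta x)\le(1-\theta)u_j+g_{\theta u}(x).$$
Integrate $e^{-g_u}$ over $(1-\theta)X_j+\theta P\subseteq P$.

(c) The first claim follows from $g_u(X_i)\le u_i$. Conversely, let $f$ be a log-concave density with finite $\ell(f)$, and put $u_i=-\log f(X_i)$. Then $f\ge e^{-g_u}$ on $P$, so $Z(u)\le1$ and $F(u)\le-\ell(f)$. Hence $\inf F=-\ell^*$.

If $\min_i u_i=0$ and $\max_i u_i=R$, then (b) with $\theta=1/(1+R)$ gives
$$Z(u)\ge e^{-1}(1+R)^{-d}\,\mathrm{vol}P.\tag{2}$$
Since $\bar u\ge R/n$, we have $F(u)\to\infty$ as $R\to\infty$. The infimum is therefore attained.

(d) Shift so that $\min_i u_i=0$. The inequality $F(u)\le F(\theta u)$ and part (b) give $(1-\theta)\bar u\le d\log(1/\theta)$. Divide by $1-\theta$ and let $\theta\uparrow1$. ∎

Fix a minimizer $u^*$ with mean $L=2k$, and put $q^*=u^*/(nL)\in\Delta_n$. By (d),
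$$u_i^*\ge k+1,\qquad q_i^*\ge\frac1{2n}.\tag{3}$$

## 3. Proof of Theorem 2

Put $h=u-u^*$ and $G=F(u)-F(u^*)\ge0$. Then $\sum_i h_i=0$ and $e^G=Z(u)/Z(u^*)$.

**Step 1: a random simplex.** The point $u^*$ minimizes the maximum of the finitely many smooth functions $\bar u+\log Z_{\mathcal T}(u)$. So some convex combination of the gradients of the active functions vanishes at $u^*$.

Draw $\mathcal T$ with the weights of this combination. Draw $\sigma\in\mathcal T$ with probability proportional to its term in $Z_{\mathcal T}(u^*)$. Draw $\alpha\in\Delta_\sigma$ with density proportional to $e^{-\langle\alpha,u^*\rangle}$.

For every active $\mathcal T$ we have $\nabla\log Z_{\mathcal T}(u^*)=-\mathbb E[\alpha\mid\mathcal T]$, $Z_{\mathcal T}(u^*)=Z(u^*)$ and $Z_{\mathcal T}(u)\le Z(u)$. Therefore
$$\mathbb E\alpha_i=\frac1n,\qquad e^G\ge\mathbb Ee^{-\langle\alpha,h\rangle}.\tag{4}$$
Write $\mathbb E_\sigma$ for expectation given $\sigma$. Put $m_i=\mathbb E_\sigma\alpha_i$ and $U=\langle\alpha,u^*\rangle$.

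**Step 2: a projective change of variables.** For $v\in[-\frac18,\frac18]^n$ define
$$\lambda_i=1+v_i,\qquad V=\langle\alpha,v\rangle,\qquad\Lambda=1+V,\qquad(S\alpha)_i=\lambda_i\alpha_i/\Lambda.$$
The map $S$ is a bijection of $\Delta_\sigma$ with Jacobian $\Lambda^{-k}\prod_{i\in\sigma}\lambda_i$. To see this, note that $\mathrm{diag}(\lambda)$ sends $r\alpha$ to $(r\Lambda)S\alpha$, and compare the volumes of cones in $\mathbb R^\sigma$. Hence, for every $y\in\mathbb R^n$,
$$\mathbb E_\sigma e^{-\langle\alpha,y-u^*\rangle}=\mathbb E_\sigma\Big[e^{U-\langle S\alpha,y\rangle}\Lambda^{-k}\prod_{i\in\sigma}\lambda_i\Big].\tag{5}$$
Take $y=u^*$ and differentiate in $v_i$ at $v=0$. For $i\in\sigma$ this gives
$$\mathbb E_\sigma[\alpha_i(u_i^*-U)]=1-km_i.\tag{6}$$
By (3) we have $U\ge k$, so (6) implies
$$m_iu_i^*\ge1\qquad(i\in\sigma).\tag{7}$$

**Step 3: Jensen's inequality.** Let
$$Y=U-\langle S\alpha,u\rangle+\sum_{i\in\sigma}\log\lambda_i-(k+1)\log\Lambda .$$
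By (4) and (5), $e^G\ge\mathbb E[\Lambda e^Y]$. Put $s=\mathbb E\Lambda\le9/8$. Jensen's inequality with weight $\Lambda/s$ gives $G\ge\log s+\mathbb E[\Lambda Y]/s$. Since $s\log s\ge s-1=\mathbb EV$,
$$\tfrac98G\ge sG\ge\mathbb E[\Lambda Y+V].\tag{8}$$
Next,
$$\Lambda\,(U-\langle S\alpha,u\rangle)=-\sum_i\lambda_i\alpha_ih_i-\sum_iv_i\alpha_i(u_i^*-U).$$
Combining this with (6) gives
$$\mathbb E_\sigma[\Lambda Y+V]=-\sum_i\lambda_im_ih_i-K_\sigma,\tag{9}$$
where
$$K_\sigma=(k+1)\,\mathbb E_\sigma[\Lambda\log\Lambda-V]+\sum_{i\in\sigma}(v_i-\log\lambda_i)-(\mathbb E_\sigma V)\sum_{i\in\sigma}\log\lambda_i .$$

**Step 4: bounding $K_\sigma$.** Put $a=\sum_im_iv_i^2$ and $b=\sum_{i\in\sigma}v_i^2$. We have
$$\Lambda\log\Lambda-V\le V^2\le\sum_i\alpha_iv_i^2,\qquad v_i-\log\lambda_i\le v_i^2,\qquad|\log\lambda_i|\le2|v_i|.$$
By Cauchy–Schwarz, $|\mathbb E_\sigma V|\le\sqrt a$ and $|\sum_{i\in\sigma}\log\lambda_i|\le2\sqrt{kb}$. Thus
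$$K_\sigma\le(k+1)a+b+2\sqrt{kab}\le(2k+1)a+2b\le4\sum_im_iu_i^*v_i^2,$$
where the last step uses (3) and (7).

Average (9) over $\sigma$, using $\mathbb Em_i=1/n$ and $\sum_i h_i=0$. With (8), this yields
$$\tfrac98G\ge\frac1n\sum_i\big(-v_ih_i-4u_i^*v_i^2\big).$$
Choose $v_i=-h_i/(8M_i)$, where $M_i=\max\{u_i^*,|h_i|\}$. The $i$th summand is then at least $h_i^2/(16M_i)$, which proves the theorem. ∎

## 4. The algorithm

We write $u=nLq$ and optimize over $q\in\Delta_n$. Put
$$\mathrm{gap}(q)=F(nLq)-F(u^*)=\log Z(nLq)-\log Z(u^*).$$
By Lemma 4(c), it suffices to find $q$ with $\mathrm{gap}(q)\le\varepsilon$.

### 4.1 One epoch

An epoch has a positive starting vector $q^1\in\Delta_n$, a step size $\eta\le1/8$, and a length $T$. Put $\rho=\eta^2/(4n)$. For $t=1,\dots,T$:

1. Draw a fresh tent sample $(x^t,\alpha^t)$ at $u^t=nLq^t$.
2. Let $q^{t+1}$ be any probability vector satisfying
$$q^{t+1}_i\ge(1-\rho)\,\frac{q_i^t(1+\eta\alpha_i^t)}{1+\eta\langle\alpha^t,q^t\rangle}\quad\text{for all }i.\tag{10}$$

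The epoch returns $\hat q=\frac1T\sum_{t=1}^Tq^t$. The factor $1-\rho$ serves only to allow rounding.

**Lemma 5.** With probability at least $1-\tau'$,
$$\mathrm{gap}(\hat q)\le\frac1T\Big(\frac{nL}\eta\,\mathrm{KL}(q^*\|q^1)+\log\frac1{\tau'}\Big)+2\eta L.$$

*Proof.* Put $\theta=1/(1+\eta)$ and $D_t=\mathrm{KL}(q^*\|q^t)$. For $z\in[0,1]$ we have $\theta\eta z\le\log(1+\eta z)\le\eta z$. So (10) gives
$$D_{t+1}-D_t\le\eta\langle\alpha^t,q^t\rangle-\theta\eta\langle\alpha^t,q^*\rangle+2\rho.$$
By (1), $\langle\alpha^t,u^t\rangle=g_{u^t}(x^t)$ and $\langle\alpha^t,\theta u^*\rangle\ge g_{\theta u^*}(x^t)$. Multiply by $nL/\eta$, sum over $t$, and use $D_{T+1}\ge0$:
$$\sum_t\big(g_{u^t}(x^t)-g_{\theta u^*}(x^t)\big)\ge-\frac{nL}\eta D_1-\frac{T\eta L}2.\tag{11}$$

Given the past, $x^t$ has density $p_{u^t}$. Hence $\prod_tp_{\theta u^*}(x^t)/p_{u^t}(x^t)$ has expectation $1$. By Markov's inequality, with probability at least $1-\tau'$,
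$$\sum_t\big(g_{u^t}(x^t)-g_{\theta u^*}(x^t)+\log Z(u^t)-\log Z(\theta u^*)\big)\le\log\frac1{\tau'}.\tag{12}$$
Lemma 4(b) and $\min_i u^*_i\le L$ give $\log Z(\theta u^*)\le\log Z(u^*)+\eta(d+L)$. Together with (11) and (12),
$$\sum_t\mathrm{gap}(q^t)\le\frac{nL}\eta D_1+\log\frac1{\tau'}+T\eta\Big(d+\frac{3L}2\Big).$$
The lemma follows from $d\le L/2$ and the convexity of $\mathrm{gap}$. ∎

### 4.2 Restarts

For $q\in\Delta_n$, put $r_i=\max\{q_i,1/(2n)\}$ and $\mathrm{clip}(q)=r/\sum_ir_i$. Let $\kappa=1+\log(2n)$.

**Lemma 6.** $\mathrm{KL}(q^*\|\mathrm{clip}(q))\le18\kappa\,\mathrm{gap}(q)/L$.

*Proof.* Since $\log\sum_i r_i\le\sum_i r_i-1$,
$$\mathrm{KL}(q^*\|\mathrm{clip}(q))\le\sum_i\Big(q_i^*\log\frac{q_i^*}{r_i}-q_i^*+r_i\Big).$$
We claim that for $a,b\in[1/(2n),1]$,
$$a\log(a/b)-a+b\le\kappa\,\frac{(a-b)^2}{\max\{a,b\}}.$$
If $a\le b$, this follows from $\log(a/b)\le a/b-1$. If $a>b$, put $z=\log(a/b)\le\kappa-1$ and $y=1-b/a$. The same logarithmic inequality now reads $z\le y(1+z)$. Hence $z-y\le yz\le y^2(1+z)$, and multiplying by $a$ proves the claim.

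By (3), replacing $q_i$ with $r_i$ does not increase the distance to $q_i^*$ and does not change the maximum with $q_i^*$. Therefore
$$\mathrm{KL}(q^*\|\mathrm{clip}(q))\le\kappa\sum_i\frac{(q_i-q_i^*)^2}{\max\{q_i,q_i^*\}}.$$
Since $|q_i-q_i^*|\le\max\{q_i,q_i^*\}$, Theorem 2 bounds the last sum by $18\,\mathrm{gap}(q)/L$. ∎

Let $J=\lceil\log_2(L/\varepsilon)\rceil$. The algorithm runs epochs $j=0,\dots,J-1$ with
$$\varepsilon_j=L2^{-j},\qquad\eta_j=\frac{\varepsilon_j}{8L},\qquad\tau_j=\tau2^{j-J-1},\qquad T_j=\Big\lceil\frac{4\,(144\kappa nL+\log(1/\tau_j))}{\varepsilon_j}\Big\rceil .$$
Epoch $0$ starts at the uniform vector. Each later epoch starts at the clipped output of the previous one. The final output is $u=nL\hat q$, where $\hat q$ is the output of the last epoch.

*Correctness.* We maintain the invariant that epoch $j$ starts with $\mathrm{KL}(q^*\|q^1)\le18\kappa\varepsilon_j/L$. It holds for $j=0$ because the divergence is at most $\log n$. If it holds for $j$, then Lemma 5 shows that, with conditional probability at least $1-\tau_j$,
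$$\mathrm{gap}(\hat q)\le\frac{144\kappa nL+\log(1/\tau_j)}{T_j}+\frac{\varepsilon_j}4\le\frac{\varepsilon_j}2=\varepsilon_{j+1}.$$
Lemma 6 then gives the invariant for $j+1$. Since $\sum_j\tau_j<\tau/2$, the final gap is at most $\varepsilon_J\le\varepsilon$ with probability at least $1-\tau/2$.

*Number of samples.* We have $1/\varepsilon_j\le2^{j-J+1}/\varepsilon$ and $\log(1/\tau_j)\le\log(1/\tau)+J-j+1$. Summing gives
$$\sum_jT_j=O\big((nd\log n+\log(1/\tau))/\varepsilon\big).$$

### 4.3 Implementation

We use two classical results.

- **Linear programming** [13, Ch. 6]. A linear program with $d+1$ equality constraints, $n$ nonnegative variables and $b$-bit coefficients can be solved, with an optimal basis, in time $n\cdot\mathrm{poly}(d,b,\log n)$. One applies the ellipsoid method to the dual.
- **Uniform sampling** [14, 15], with ellipsoidal rounding [13, Ch. 4]. Suppose a convex body in $\mathbb R^m$ is given by a membership oracle, together with inner and outer balls described by $b$ bits. One can generate, to $b$ bits, a point whose law is within total variation distance $\delta$ of uniform. This takes $\mathrm{poly}(m,b,\log(1/\delta))$ time and oracle calls.

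**Lemma 7.** Let $u\in[0,nL]^n$ have entries of bit length at most $B'$, and let $0<\delta<1/2$. In time $n\cdot\mathrm{poly}(d,B,B',\log(n/\delta))$ one can generate a rational $\tilde\alpha\in\Delta_n$ that can be coupled with a tent sample $(x,\alpha)$ at $u$ so that $\|\tilde\alpha-\alpha\|_1\le\delta$ with probability at least $1-\delta$.

*Proof.* Write "poly" for a polynomial in $d,B,B',\log(n/\delta)$. Shift $u$ so that its minimum is $u_j=0$, and put $g=g_u$. Let $H=\lceil2d+2\log(1/\delta)\rceil$. By Markov's inequality and Lemma 4(b),
$$\Pr_{p_u}[g>H]\le e^{-H/2}Z(u/2)/Z(u)\le2^de^{-H/2}\le\delta.$$

We use the standard lifting of a power of a concave function to a convex body. Put $s=H^2$ and
$$K=\{(x,z)\in P\times\mathbb R^s:\ g(x)\le H,\ \|z\|_\infty\le1-g(x)/s\}.$$
Membership in $K$ costs one linear program. Take a full-dimensional simplex of data points and shrink it towards $X_j$ by the factor $1/(nL)$. On the shrunken simplex $g\le1$, so its product with $[-\frac12,\frac12]^s$ lies in $K$. This gives an explicit inner ball of radius $2^{-\mathrm{poly}}$. There is also an outer ball of radius $2^{\mathrm{poly}}$.

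The $x$-marginal of the uniform law on $K$ is proportional to $(1-g/s)^s$ on $\{g\le H\}$. On that set,
$$e^{-g-1}\le(1-g/s)^s\le e^{-g}.$$
Accept $x$ with probability $e^{-g-1}(1-g/s)^{-s}\in[1/e,1]$. An accepted point has law $p_u$ conditioned on $g\le H$. With probability $1-\delta$, one of $O(\log(1/\delta))$ trials is accepted.

It remains to treat precision. By (2), the densities involved are at most $2^{\mathrm{poly}}$. The data span at most $n^d$ hyperplanes. So, with probability $1-\delta$, every trial point $x$ is at distance at least $2^{-\mathrm{poly}}$ from all of them.

On that event, an optimal basis for a sufficiently accurate poly-bit approximation of $x$ is also optimal for $x$. Indeed, dual feasibility does not depend on $x$, and primal feasibility depends only on which side of each hyperplane $x$ lies. By Cramer's rule, we obtain $\alpha$ and the acceptance probability to any required accuracy $2^{-\mathrm{poly}}$. Run each trial with error $\delta^2$ and rescale $\delta$ by a constant. ∎

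*Completion of the proof of Theorem 1.* Apply Lemma 7 with $\delta\le\tau/(2\sum_jT_j)$ and with $\delta\le\rho/4$ in every epoch. At each step, do the following.

1. Evaluate the fraction in (10) using $\tilde\alpha$, and multiply it by $1-\rho/2$.
2. Round each coordinate up to a multiple of $2^{-b}$, where $b=\lceil\log_2(2n/\rho)\rceil$.
3. The coordinates now sum to at most $1$. Add the deficit to the first coordinate.

When $\|\tilde\alpha-\alpha\|_1\le\delta$, the computed fraction is at least $1-2\delta$ times the exact one, so (10) holds. With probability at least $1-\tau/2$ this happens at every step. The implementation then coincides with a process covered by §4.2, namely the one that switches to exact samples and updates at the first coupling failure. The total failure probability is at most $\tau$.

Averaging and clipping add $O(\log(n/(\varepsilon\tau)))$ bits per epoch to the common denominator. Thus $B'$ stays polylogarithmic, and each step costs $n\cdot\mathrm{poly}(d,B,\log(n/(\varepsilon\tau)))$. ∎

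The sampler in Lemma 7 was chosen for its short proof. Any faster sampler can replace it without changing the iteration count.

## 5. Proof of Theorem 3

We place the data in small clusters around the vertices of a cross-polytope. A nearly optimal density reveals on which side of a hyperplane the centroid of $P$ lies. The centroid, in turn, encodes the number of satisfying assignments.

### 5.1 The data

Let $\varphi$ have $m\ge2$ variables taking values $\pm1$, and let $\pi$ be its fraction of satisfying assignments. We may assume that the clauses are distinct and nonempty, and that no clause contains a variable twice. Put $N=m+1$ and $d=N+1$. Let $e_0,\dots,e_m$ be the standard basis of $\mathbb R^N$.

To a clause with variable set $A$ and falsifying assignment $(\omega_i)_{i\in A}$, associate the vector
$$b=\frac1{2m}\Big((2m-|A|)e_0+\sum_{i\in A}\omega_ie_i\Big),\qquad\|b\|_1=1.$$
Let $\mathcal B$ consist of these vectors, the vector $(1-1/m)e_0$, and all their negatives. Put $M=|\mathcal B|$ and $Q=\mathrm{conv}\,\mathcal B$. Write $h_K$ for the support function of a convex set $K$.

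A sign vector $s\in\{\pm1\}^N$ encodes the assignment $(s_0s_i)_{i=1}^m$. If this assignment makes $\nu$ literals of a clause true, then $|\langle s,b\rangle|=1-\nu/m$. So $h_Q(s)=1-1/m$ if the assignment satisfies $\varphi$, and $h_Q(s)=1$ otherwise. For uniform $s$,
$$\mathbb E_sh_Q(s)=1-\pi/m.\tag{13}$$

Put $n=2dM$ and $\gamma=1/(2nd(d+1))$. Let $a_1,\dots,a_M$ be equally spaced from $-1$ to $1$. For parameters $\delta,\beta\in(0,\gamma]$, the data $(z,t)\in\mathbb R^N\times\mathbb R$ form $2d$ clusters of $M$ points each:

- for each $i\in\{0,\dots,m\}$ and each sign, the cluster $\{(\pm(1+\gamma a_j)e_i,\,0):j\le M\}$;
- the *top* cluster $\{(\delta b,\,1):b\in\mathcal B\}$;
- the *bottom* cluster $\{(\beta a_je_0,\,-1):j\le M\}$.

These $n$ points are distinct and sum to zero. The cluster means are the vertices of the unit $\ell_1$-ball $D\subset\mathbb R^d$, and
$$D\subseteq P\subseteq(1+\gamma)D.$$
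Since $P$ is symmetric under $z\mapsto-z$, its centroid has the form $(0,\mu)$.

### 5.2 A solver finds the sign of $\mu$

Let $\chi_i$ equal $1/(2M)$ on the top cluster, $-1/(2M)$ on the bottom cluster, and $0$ elsewhere.

**Lemma 8.** If $f$ is $\varepsilon$-optimal and $\varepsilon\le\mu^2/4$, then $\mu\sum_i\chi_i\log f(X_i)\le-\mu^2/4$.

*Proof.* Let $x$ be uniform on $P$, and put $w_i=1/n+\mu\chi_i$. Then $\sum_i w_i=1$ and $Xw=(0,\mu)$. We construct a measurable map $\alpha:P\to\Delta_n$ with
$$X\alpha(x)=x,\qquad\mathbb E\,\alpha(x)=w.\tag{14}$$

Put $p=\Pr[x\notin D]\le1-(1+\gamma)^{-d}\le d\gamma$. Outside $D$, let $\alpha(x)$ be the barycentric coordinates of $x$ in a fixed dissection, and put $c=\mathbb E[\alpha(x)\mathbf 1_{x\notin D}]$. Then $\sum_i c_i=p$. Since $D$ has centroid $0$, we have $Xc=(0,\mu)$, and hence $|\mu|\le p$. It follows that
$$w_i-c_i\ge\frac1n-2p\ge\frac1n-\frac1{n(d+1)}=\frac1{2M(d+1)}.$$
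So the vector
$$r=\frac{d+1}{1-p}(w-c)-\frac1{2M}\mathbf 1$$
is nonnegative. It also satisfies $\sum_i r_i=1$ and $Xr=0$.

For $x\in D$, define $\alpha(x)$ as follows. For each coordinate $j$, spread weight $|x_j|$ evenly over the cluster whose mean is the $j$th unit vector times $\mathrm{sign}(x_j)$. Then add $(1-\|x\|_1)r$. This gives $\alpha(x)\in\Delta_n$ and $X\alpha(x)=x$.

Under the uniform law on $D$, both $|x_j|$ and $1-\|x\|_1$ have mean $1/(d+1)$, and the signs are symmetric. Thus
$$\mathbb E[\alpha(x)\mid x\in D]=\frac1{d+1}\Big(\frac1{2M}\mathbf 1+r\Big)=\frac{w-c}{1-p},$$
which proves (14).

Concavity of $\log f$, followed by Jensen's inequality, now gives
$$\ell(f)+\mu\sum_i\chi_i\log f(X_i)=\sum_iw_i\log f(X_i)\le\mathbb E\log f(x)\le-\log\mathrm{vol}P.\tag{15}$$
On the other hand, the last coordinate $t$ of $x$ lies in $[-1,1]$ and has mean $\mu$. Hoeffding's lemma gives $\log\mathbb Ee^{-\mu t}\le-\mu^2/2$. Since the data sum to zero, the density proportional to $e^{-\mu t}$ on $P$ shows that $\ell^*\ge-\log\mathrm{vol}P+\mu^2/2$. Hence $\ell(f)\ge-\log\mathrm{vol}P+\mu^2/4$. Substitute this in (15). ∎

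We have $\sum_i\chi_i=0$ and $\sum_i|\chi_i|=1$. So a correct solver output $y$ determines $\sum_i\chi_i\log f(X_i)$ within $\varepsilon$. If $0<\varepsilon\le\mu^2/4$, then $\varepsilon<|\mu|/4$, and Lemma 8 gives
$$\mathrm{sign}\,\mu=-\mathrm{sign}\langle\chi,y\rangle.\tag{16}$$

### 5.3 The centroid encodes $\pi$

**Lemma 9.** There is a polynomial $\psi$ of degree at most $N$, depending only on $\varphi$, with $\psi(0)=0$ and $\psi'(0)=1-\pi/m$, such that for all $\delta,\beta\in(0,\gamma]$,
$$0\le\psi(\delta)\le2\delta,\qquad\mathrm{sign}\,\mu=\mathrm{sign}(\psi(\delta)-\beta),\qquad|\mu|\ge\frac{|\psi(\delta)-\beta|}{2d(d+1)}.$$

*Proof.* Let $C\subset\mathbb R^N$ be the $\ell_1$-ball of radius $R=1+\gamma$, and let $I=[-e_0,e_0]$. Both $\delta Q$ and $\beta I$ lie in $C$. So in a convex combination of the data, equal weights on the top and bottom clusters can be replaced by weight on $C\times\{0\}$. For $t\in[0,1]$, the sections of $P$ at heights $t$ and $-t$ are therefore
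$$(1-t)C+t\delta Q\qquad\text{and}\qquad(1-t)C+t\beta I.$$

We use standard facts about mixed volumes [16, §5.1]. For compact convex $K\subseteq C$ and $a,b\ge0$,
$$\mathrm{vol}(aC+bK)=\mathrm{vol}(C)\sum_{j=0}^N\binom Nja^{N-j}b^jV_j(K).$$
Here $V_0=1$, $0\le V_j(K)\le1$, and $V_j(K)=0$ for $j>\dim K$. Moreover, $V_1(K)$ is proportional to the sum, over the facets of $C$, of facet area times $h_K$ at the unit normal.

The facets of $C$ are congruent, with unit normals $s/\sqrt N$ for $s\in\{\pm1\}^N$. Since $V_1(C)=1$ and $h_C(s)=R$, we get $V_1(K)=\mathbb E_sh_K(s)/R$. In particular, $V_1(I)=1/R$.

Define
$$\psi(\delta)=\frac R2\sum_{j=1}^N(j+1)V_j(Q)\delta^j.$$
Then $\psi'(0)=1-\pi/m$ by (13). Since $\gamma\le1/10$, we have $0\le\psi(\delta)\le R\delta/(1-\delta)^2\le2\delta$.

Integrate the height over the sections, using
$$\binom Nj\int_0^1t^{j+1}(1-t)^{N-j}dt=\frac{j+1}{d(d+1)}.$$
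The terms with $j=0$ cancel, leaving
$$\mu\,\mathrm{vol}P=\frac{2\,\mathrm{vol}C}{R\,d(d+1)}\big(\psi(\delta)-\beta\big).$$
Finally, $\mathrm{vol}P\le2\,\mathrm{vol}C$ and $R\le2$. ∎

### 5.4 The reduction

Put
$$\delta_1=\frac\gamma{2N^2},\qquad\delta_l=l^2\delta_1\ \ (1\le l\le N),\qquad\zeta=\frac{\xi\delta_1}{8m},\qquad\varepsilon=\frac{\zeta^2}{16d^2(d+1)^2}.$$
Thus $\varepsilon=\xi^2/\mathrm{poly}(|\varphi|)$.

Fix $l$ and set $\delta=\delta_l\le\gamma/2$, so that $\psi(\delta_l)\in[0,\gamma]$. If $|\psi(\delta_l)-\beta|\ge\zeta$, then Lemma 9 gives $\varepsilon\le\mu^2/4$. By (16), the solver then tells us whether $\psi(\delta_l)$ is above or below $\beta$. Majority voting makes all such comparisons in the reduction correct with probability at least $2/3$.

Run bisection on $\beta\in[0,\gamma]$. A comparison can be wrong only when $|\psi(\delta_l)-\beta|<\zeta$, so $\psi(\delta_l)$ always stays within $\zeta$ of the current interval. After $O(\log(1/\zeta))$ steps we know $\psi(\delta_l)$ within $2\zeta$. All data coordinates have $O(\log(|\varphi|/\xi))$ bits.

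The polynomial $\psi(\delta)/\delta$ has degree less than $N$. Lagrange interpolation at $0$ gives
$$\psi'(0)=\sum_{l=1}^Nc_l\frac{\psi(\delta_l)}{\delta_l},\qquad c_l=\prod_{j\ne l}\frac{j^2}{j^2-l^2},\qquad|c_l|=\frac{2\,(N!)^2}{(N-l)!\,(N+l)!}\le2.$$
We therefore know $\psi'(0)$ within
$$\sum_{l=1}^N\frac{4\zeta}{l^2\delta_1}\le\frac{8\zeta}{\delta_1}=\frac\xi m.$$
This gives $\pi=m(1-\psi'(0))$ within $\xi$.

Part 2 of Theorem 3 follows by substituting the value of $\varepsilon$. For part 1, take $\xi=2^{-m}/3$ and round $2^m$ times the estimate to the nearest integer. The result is the exact number of satisfying assignments, and computing that number is #P-complete [17]. ∎

## References

1. B. Axelrod, G. Valiant. An efficient algorithm for high-dimensional log-concave maximum likelihood. arXiv:1811.03204.
2. M. Cule, R. Samworth, M. Stewart. Maximum likelihood estimation of a multi-dimensional log-concave density. *J. R. Stat. Soc. B*, 2010.
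3. I. Diakonikolas, A. Sidiropoulos, A. Stewart. A polynomial time algorithm for maximum likelihood estimation of multivariate log-concave densities. arXiv:1812.05524.
4. B. Axelrod, I. Diakonikolas, A. Sidiropoulos, A. Stewart, G. Valiant. A polynomial time algorithm for log-concave maximum likelihood via locally exponential families. *NeurIPS*, 2019. arXiv:1907.08306.
5. W. Chen, R. Mazumder, R. Samworth. A new computational framework for log-concave density estimation. arXiv:2105.11387.
6. E. Robeva, B. Sturmfels, C. Uhler. Geometry of log-concave density estimation. *Discrete Comput. Geom.*, 2019.
7. J. Kivinen, M. Warmuth. Exponentiated gradient versus gradient descent for linear predictors. *Inform. and Comput.*, 1997.
8. E. Hazan, S. Kale. Beyond the regret minimization barrier: optimal algorithms for stochastic strongly-convex optimization. *JMLR*, 2014.
9. M. Dyer, A. Frieze. On the complexity of computing the volume of a polyhedron. *SIAM J. Comput.*, 1988.
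10. M. Dyer, P. Gritzmann, A. Hufnagel. On the complexity of computing mixed volumes. *SIAM J. Comput.*, 1998.
11. L. Rademacher. Approximating the centroid is hard. *SoCG*, 2007.
12. L. Dümbgen, R. Samworth, D. Schuhmacher. Approximation by log-concave distributions, with applications to regression. *Ann. Statist.*, 2011.
13. M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 2nd ed., 1993.
14. M. Dyer, A. Frieze, R. Kannan. A random polynomial-time algorithm for approximating the volume of convex bodies. *J. ACM*, 1991.
15. L. Lovász, S. Vempala. Hit-and-run from a corner. *SIAM J. Comput.*, 2006.
16. R. Schneider. *Convex Bodies: The Brunn–Minkowski Theory*. Cambridge University Press, 2nd ed., 2014.
17. L. Valiant. The complexity of enumeration and reliability problems. *SIAM J. Comput.*, 1979.
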